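# Wall-crossing and a big mirror theorem in the quantum K-theory of an arbitrary quasi-homogeneous singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be any quasi-homogeneous polynomial with an isolated critical point, and let $G$ be any admissible group of diagonal symmetries. We prove a wall-crossing formula, in all genera, for the permutation-equivariant K-theoretic FJRW invariants of $(W,G)$. No concavity is assumed, and descendants and broad insertions are allowed. In genus zero we obtain an explicit big $I$-function. For the Fermat polynomial it parametrizes the whole range of the $J$-function, and Cazaux's $I$-function is a one-parameter specialization of it.

## 1. Introduction

### 1.1. Known results

Cazaux [Caz] studied the genus-zero permutation-equivariant K-theoretic FJRW invariants of $X_1^r+\dots+X_N^r$ with group $\mu_r$. He characterized the values of the $J$-function by recursive conditions at roots of unity. He deduced that a one-parameter $q$-hypergeometric series is such a value. Earlier, Tseng and You [TY] gave a genus-zero wall-crossing formula for weighted Fermat polynomials with narrow insertions. Both works rely on concavity.

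The other nearest results that I know are the following.

- Zhang and Zhou [ZZ] proved K-theoretic wall-crossing in all genera for quasimaps to GIT quotients, without a superpotential.
- Aleshkin and Liu [AL] computed K-theoretic $I$-functions for gauged linear sigma models with one-dimensional gauge group and compared their phases.
- Cao, Toda and Zhao [CTZ] and Choa and Oh [CO] constructed K-theoretic virtual classes for general critical loci.
- In cohomology, wall-crossing for Fermat-type models is due to Ross and Ruan [RR] in genus zero, and to Zhou [Zh] and Clader, Janda and Ruan [CJR] in all genera. Guéré [Gu] proved a cohomological genus-zero mirror theorem without concavity for chain polynomials.

### 1.2. The $I$-function

Let $V=\mathbb C^N$. Let $W$ be quasi-homogeneous of degree $1$ for weights $w\in(\mathbb Q\cap(0,1))^N$, with $0$ as its only critical point. Write $e(\beta)=(e^{2\pi i\beta_j})_j$. Let $G\subset(\mathbb C^*)^N$ be a finite group preserving $W$ and containing $e(w)$. Put
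$$\mathsf A=\{\beta\in\mathbb Q^N: e(\beta)\in G\},\qquad 
\mathsf A_+=\{b\in\mathsf A:\lambda\cdot b\ge0\text{ for every monomial }X^\lambda\text{ of }W\}.$$
Elements of $\mathsf A_+$ may have negative entries. Fix $\ell\ge1$ with $\ell\mathsf A\subset\mathbb Z^N$. Let $\xi_j$ be the character of $G$ on the $j$-th coordinate axis.

For $h\in G$, put $Y_h=V^h\cap W^{-1}(0)$, and let $K^G(Y_h)$ be the rational Grothendieck group of equivariant coherent sheaves. Let
$$\mathcal K_+\subset\bigoplus_{h\in G}K^G(Y_h)[q^{\pm1/\ell}]$$
be the span of the elements $[\mathcal F]q^a$ such that $h$ acts on $\mathcal F$ by $e^{2\pi ia}$. This is the $\mu_r$-invariance condition of [Caz]. We call $h$ the *sector* of such an element.

Put $\mathcal K=\mathcal K_+\otimes_{\mathbb Q[q^{\pm1}]}\mathbb Q(q)$. For $f\in\mathcal K$, write $f|_0$ and $f|_\infty$ for its expansions at $q=0$ and $q=\infty$. Its Laurent polynomial part is
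$$[f]_+=(f|_\infty)_{\ge0}+(f|_0)_{<0},\tag{1}$$
where the subscripts restrict the exponent of $q$.

For $\beta\in w+\mathsf A_+$, let $U_\beta\subset V^{e(\beta)}$ be spanned by the axes with $\beta_j\in\mathbb Z_{\le0}$. Every monomial $X^\lambda$ of $W$ has $\lambda\cdot\beta\ge1$, so $W$ vanishes on $U_\beta$. Define
$$\phi_\beta=[\mathcal O_{U_\beta}]\in K^G(Y_{e(\beta)}),\qquad
\Gamma_\beta=\prod_{j=1}^N\frac{\prod_{0<a<\beta_j}(1-\xi_j^{-1}q^{-a})}{\prod_{\beta_j\le a<0}(1-\xi_j^{-1}q^{-a})}.$$
In products and sums of this kind, $a$ always runs over $\beta_j+\mathbb Z$. The denominators are invertible on $\mathcal K$, since they divide $1-q^{-\ell a}$.

Let $R$ be a $\mathbb Q$-algebra with Adams operations $\Psi^k$. Assume it is complete and separated for an ideal $\mathfrak m$ with $\Psi^k\mathfrak m\subset\mathfrak m^k$. We extend scalars to $R$ and complete. A *heavy input* is an element $\mathbf u\in\mathfrak m\mathcal K_+$. A *light input* is a family
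$$\mathbf t=\big(t_b(p_1,\dots,p_N,q)\big)_{b\in\mathsf A_+}$$
of sums of Laurent monomials with coefficients in $\mathfrak m$, with finitely many terms in total modulo each power of $\mathfrak m$.

Let $\Psi^k$ raise monomials in $\xi$ and $q$ to the $k$-th power. Define $\operatorname{Sym}^n[f]$ by
$$\sum_n\tau^n\operatorname{Sym}^n[f]=\exp\sum_{k\ge1}\tau^k\Psi^k(f)/k.$$
The *big $I$-function* is $I(\mathbf t)=\sum_{n\ge0}I_n$, where
$$I_n=(1-q)\sum_{\sum_b n_b=n}\ \prod_{b\in\mathsf A_+}\operatorname{Sym}^{n_b}\!\left[\frac{t_b(\xi q^{\beta},q)}{1-q}\right]\Gamma_\beta\,\phi_\beta,\qquad \beta=w+\sum_b n_b\,b.\tag{2}$$
Here $\xi q^\beta=(\xi_jq^{\beta_j})_j$. In particular $I_0=(1-q)\phi_w$.

### 1.3. Results

Section 3 defines the generating series $\langle\!\langle\alpha_1,\dots,\alpha_m\rangle\!\rangle_g(\mathbf u)$ of permutation-equivariant FJRW invariants, for $\alpha_i\in\mathcal K_+$. It also defines the series $\langle\!\langle\cdots\rangle\!\rangle^d_g(\mathbf u,\mathbf t)$, which has additional markings of weight $1/d$, and the residue pairing $\Omega$.

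**Theorem A (wall-crossing).** *For every $(W,G)$, every $(g,m)\ne(0,0)$ and every $d\ge1$,*
$$\langle\!\langle\alpha_1,\dots,\alpha_m\rangle\!\rangle^d_g(\mathbf u,\mathbf t)
=\langle\!\langle\alpha_1,\dots,\alpha_m\rangle\!\rangle_g\Big(\mathbf u+\sum_{n=1}^d[I_n]_+\Big)
-\delta_{g,0}\,\delta_{m,1}\sum_{n=1}^d\Omega(\alpha_1,I_n).$$

Let $\mathcal K_+^{\rm lin}\subset\mathcal K_+$ be spanned by the elements $\xi^\lambda q^a[\mathcal O_U]$, where $U\subset Y_h$ is a coordinate subspace. It contains all narrow insertions and, more generally, all insertions supported at the origin.

**Theorem B (big mirror theorem).** *Put $\mu(\mathbf t)=\sum_{n\ge1}[I_n]_+$. Then $I(\mathbf t)=J(\mu(\mathbf t))$. That is,*
$$\langle\!\langle\alpha\rangle\!\rangle_0(\mu(\mathbf t))=\Omega(\alpha,I(\mathbf t))\qquad\text{for all }\alpha\in\mathcal K_+.$$
*Moreover, every $\mathbf u\in\mathfrak m\mathcal K_+^{\rm lin}$ equals $\mu(\mathbf t)$ for some $\mathbf t$.*

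Section 6 extends both theorems to determinant twists ("levels") and to the class $\lambda_{-s}(R^1\pi_*)$ used in [Caz]. For that class, all inputs are reached. It also proves the following formula, in which the mirror map is trivial. Level $1$ is the normalization that agrees with Cazaux's fundamental class in the concave case.

**Corollary C.** *Suppose all $w_j\le\frac12$ and $\sum w_j<2$. At level $1$, with $\Psi^kz=z^k$,*
$$J(z\phi_{2w})=(1-q)\sum_{n\ge0}z^n\,\frac{\prod_j\prod_{0<a<(n+1)w_j}(1-\xi_jq^a)}{(1-q)(1-q^2)\cdots(1-q^n)}\,\phi_{(n+1)w}.$$

Thus we remove the restrictions in [Caz, TY] to Fermat polynomials, to the minimal group, and to genus zero. We also replace the recursive description of the $J$-function by an explicit parametrization.

For insertions supported at the origin, our virtual class is the usual one. These are the only insertions that occur in (2) when all the labels $b$ have nonnegative entries. For other broad insertions we take Section 2 as the definition. We do not prove a comparison with the constructions of [PV2, CTZ].

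The proof computes an Euler characteristic on the Artin stack of semistable curves in two ways, by non-abelian localization [TW, HL]. This strategy has also been proposed for quasimaps in [SQ]. The light markings follow [RR, Zh], and the shape of (2) follows Givental's explicit reconstruction [Gi].

## 2. The virtual class

Base stacks $S$ are smooth and of finite type over $\mathbb C$, with affine stabilizers. Their coherent sheaves are perfect, so the Grothendieck group $K(S)$ is a ring with pullbacks. A *super sheaf* is a $\mathbb Z/2$-graded sheaf. Its class is its even part minus its odd part, and tensor factors are permuted with Koszul signs.

The construction below is that of [PV1, Ch1], written without choices. As in [PV2, KL], sections have boundary values in the zero locus of $W$.

### 2.1. Periodization

Let $\epsilon$ have degree $-1$ and square zero. Let $\mathcal G$ be a dg $\mathcal O_S[\epsilon]$-module with bounded quasi-coherent cohomology. After truncation we may assume $\mathcal G$ is bounded. Let $\operatorname{Per}\mathcal G$ be the $\mathbb Z/2$-graded complex $(\mathcal G,d+\epsilon)$.

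The finite filtration by truncations shows that $\operatorname{Per}$ preserves quasi-isomorphisms. Exact triangles give six-term exact sequences. If $\operatorname{Per}\mathcal G$ has coherent cohomology, put
$$\theta(\mathcal G)=[H^{\rm even}\operatorname{Per}\mathcal G]-[H^{\rm odd}\operatorname{Per}\mathcal G]\in K(S).$$
Then $\theta$ is additive in triangles and commutes with tensoring by vector bundles.

For $f:S'\to S$ we have $\theta(Lf^*\mathcal G)=f^*\theta(\mathcal G)$. Indeed, $f$ has finite Tor-dimension. Hence the two-periodic spectral sequence from $L_if^*H^\bullet\operatorname{Per}\mathcal G$ to $H^\bullet\operatorname{Per}Lf^*\mathcal G$ has finitely many nonzero columns.

### 2.2. Construction

A *datum* over $S$ consists of the following.

- A family $\pi:C\to S$ of twisted nodal curves, stacky only at the nodes, with dualizing sheaf $\omega$. A divisor $\Sigma$ in the smooth locus, finite étale over $S$.
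- A vector bundle $E$ on $C$ and a morphism $W:\operatorname{Tot}E\to\operatorname{Tot}\omega(\Sigma)$ over $C$. At each generic point of each geometric fibre, the polynomial $W$ must have no critical point other than $0$.
- An $S$-flat closed substack $Y$ of $E_\Sigma:=\operatorname{Tot}\pi_*(E|_\Sigma)$ on which $W|_\Sigma$ vanishes, and an $S$-flat coherent super sheaf $\mathcal F$ on $Y$.

Let $\operatorname{Sec}(E)=\operatorname{Spec}_S\operatorname{Sym}(R\pi_*E)^\vee$ be the derived stack of sections of $E$. It is a Weil restriction, so it is functorial for nonlinear maps of bundles. Put
$$\operatorname{Sec}(E,Y)=\operatorname{Sec}(E)\times_{E_\Sigma}Y,$$
a derived fibre product. This is functorial in the pair $(E,Y)$. Thus $W$ and the trace $R\pi_*\omega\to\mathcal O_S[-1]$ give a morphism
$$\operatorname{Sec}(E,Y)\longrightarrow\operatorname{Sec}(\omega(\Sigma),0)\simeq\operatorname{Sec}(\omega)\longrightarrow\operatorname{Spec}\mathbb C[\epsilon].\tag{3}$$
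It makes $\mathcal G=\mathcal O_{\operatorname{Sec}(E,Y)}\otimes^L_{\mathcal O_Y}\mathcal F$ an $\mathcal O_S[\epsilon]$-module. The *virtual class* of the datum is $\Lambda=\theta(\mathcal G)$. The next lemma shows that it is defined.

**Lemma 2.1.** *The cohomology of $\mathcal G$ is bounded, and that of $\operatorname{Per}\mathcal G$ is coherent on $S$.*

*Proof.* The question is local on $S$. Represent $R\pi_*E$ by vector bundles $\delta:K^0\to K^1$, in such a way that evaluation is a surjection $K^0\to E_\Sigma$. Then $\operatorname{Sec}(E,Y)$ is the derived zero locus of $\delta$ on $A=\operatorname{Tot}K^0\times_{E_\Sigma}Y$. Hence $\mathcal G$ is the Koszul complex $\mathcal F_A\otimes\bigwedge^\bullet (K^1)^\vee$, which is bounded.

The map (3) is represented by a section $\kappa$ of $(K^1)^\vee$ on $A$ with $\kappa(\delta)=0$. The differential of $\operatorname{Per}\mathcal G$ is $\iota_\delta+\kappa\wedge$. Contraction and exterior multiplication by basis vectors give null-homotopies for the components of $\kappa$ and $\delta$. So the cohomology is a coherent sheaf on $A$ supported on $\{\delta=\kappa=0\}$.

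A geometric point with $\delta=0$ is a section $\zeta\in H^0(C_s,E)$. Differentiating (3) along the fibre over $Y$ identifies $\kappa(\zeta)$ with the composite
$$K^1_s\twoheadrightarrow H^1(C_s,E(-\Sigma))\xrightarrow{\,dW(\zeta)\,}H^1(C_s,\omega)=\mathbb C.$$
By Serre duality this vanishes only if $dW(\zeta)=0$. That forces $\zeta$ to vanish at every generic point of $C_s$, so $\zeta=0$. The support therefore lies in the zero section of $K^0$, and coherence over $S$ follows. ∎

When $\Sigma=\emptyset$, the complex in this proof is the two-periodic Koszul complex of [PV1].

**Lemma 2.2.**

*(a) The class $\Lambda$ is additive in $\mathcal F$. It commutes with base change and with tensoring $\mathcal F$ by vector bundles from $S$.*

*(b) Let $E'\subset E$ be locally free, with $E/E'$ flat and finite over $S$ and supported away from $\Sigma$ and the nodes. Put $Q=\pi_*(E/E')$. Then $\Lambda(E')=\lambda_{-1}(Q^\vee)\,\Lambda(E)$.*

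*(c) Let $\Sigma=\Sigma_1\sqcup\Sigma_2$ and $\mathcal F=\mathcal F_1\boxtimes\mathcal O_U$, where $U\subset E|_{\Sigma_2}$ is a subbundle on which $W$ vanishes. Put $E'=\ker(E\to E|_{\Sigma_2}/U)$. Then $(E,\Sigma,\mathcal F)$ and $(E',\Sigma_1,\mathcal F_1)$ have the same virtual class.*

*(d) Consider two data with the same $(\Sigma,Y,\mathcal F)$. Suppose given $c:C\to C'$ and maps $c^*E'\to E$ and $c^*\omega_{C'}\to\omega_C$. Assume these are isomorphisms near $\Sigma$ and are compatible with $W$ and with the traces. If $E'\to Rc_*E$ is an isomorphism, the virtual classes agree.*

*Proof.* Part (a) follows from §2.1 and derived base change.

For (b), $\operatorname{Sec}(E',Y)$ is the derived zero locus of the natural section of $Q$ on $\operatorname{Sec}(E,Y)$. Its map (3) is obtained by restriction. Its module therefore has a finite Koszul filtration by $\mathcal O_S[\epsilon]$-modules, with graded pieces $\bigwedge^iQ^\vee\otimes\mathcal G[i]$. Apply $\theta$.

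For (c), the projection formula lets us take $Y=Y_1\times U$. The maps
$$\operatorname{Sec}(E',Y_1)\to\operatorname{Sec}(E,Y_1\times U),\qquad \operatorname{Sec}(\omega(\Sigma_1),0)\to\operatorname{Sec}(\omega(\Sigma),0)$$
are equivalences, by the exact sequences defining $E'\subset E$ and $\omega(\Sigma_1)\subset\omega(\Sigma)$. They come from a commutative square of maps of pairs, so they identify the two morphisms (3).

For (d), pullback of sections is an equivalence $\operatorname{Sec}(E',Y)\to\operatorname{Sec}(E,Y)$ compatible with (3). ∎

## 3. The invariants

### 3.1. Spin curves

Let $\mathsf A^\vee\subset\mathbb Z^N$ be the lattice of exponents of $G$-invariant Laurent monomials. A *spin curve* consists of:

- a connected twisted curve $C$, stacky only at its nodes, each of which is balanced with stabilizer $\mu_\ell$;
- distinct smooth *heavy* markings $x_i$, with sum $\Sigma$ and labels $\gamma_i\in\mathsf A\cap[0,1)^N$;
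- smooth *light* markings $y_v\notin\Sigma$, not necessarily distinct, with labels $b_v\in\mathsf A_+$;
- line bundles $E_1,\dots,E_N$ and isomorphisms, multiplicative in $\lambda\in\mathsf A^\vee$,
$$E^\lambda:=\bigotimes_jE_j^{\lambda_j}\ \cong\ \omega(\Sigma)^{\lambda\cdot w}\Big(-\sum_i(\lambda\cdot\gamma_i)x_i-\sum_v(\lambda\cdot b_v)y_v\Big).\tag{4}$$

By Smith normal form, the last item is a tuple of roots, of orders dividing $\ell$, of line bundles from the coarse curve. Such roots form a proper étale Deligne–Mumford stack over the stack of twisted curves [Ch2]. That stack is smooth, and is obtained from the stack of nodal curves by taking $\ell$-th roots of the node-smoothing parameters [Ol].

A *special point* is a heavy marking or a branch of a node. For $(g,m)\neq(0,0)$ and $d\ge0$, let $M^d_{g,m|n}$ parametrize genus $g$ spin curves with $m$ heavy and $n$ light markings such that:

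1. each point carries at most $d$ light markings;
2. a rational component with exactly one special point carries more than $d$ light markings;
3. a rational component with exactly two special points, or an elliptic component with none, carries a light marking.

For $d\ge1$ this is Hassett stability with light weight $1/d$. For $d=0$ there are no light markings, and we get the usual stack of stable spin curves. By [Ha], each choice of labels gives a smooth proper Deligne–Mumford stack.

Other conventions use representable spin structures or sections of marked gerbes. The resulting stacks are related to ours by proper maps $\rho$ with $R\rho_*\mathcal O=\mathcal O$, along which all our classes pull back. They therefore give the same invariants.

### 3.2. Insertions

Put $E=\bigoplus E_j$. By (4) and the definition of $\mathsf A_+$, the polynomial $W$ defines a map $E\to\omega(\Sigma)$.

For $h\in G$, put $G_h=(G\times\mathbb G_m)/\langle(h^{-1},e^{2\pi i/\ell})\rangle$, with coordinate $q^{1/\ell}$ on $\mathbb G_m$. If $e(\beta)=h$, the map $(\xi q^\beta,q)$ identifies $G_h$ with
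$$\{(p,q):p^\lambda=q^{\lambda\cdot\beta}\text{ for all }\lambda\in\mathsf A^\vee\}.$$
The characters of $G_h$ are the monomials $\xi^\lambda q^a$ with $a\equiv\lambda\cdot\beta \pmod{\mathbb Z}$. The sector $h$ of $\mathcal K_+$ is $K^{G_h}(Y_h)$.

Let $x$ be a heavy marking with label $\gamma$, sector $h=e(\gamma)$ and cotangent line $L_x$. Then (4) gives $x^*E^\lambda\cong L_x^{\lambda\cdot\gamma}$ for $\lambda\in\mathsf A^\vee$. This defines a $G_h$-torsor, whose associated line bundles are
$$\xi^\lambda q^a\longmapsto x^*E^\lambda\otimes L_x^{\,a-\lambda\cdot\gamma}.\tag{5}$$

In a frame of this torsor, the residue of $W$ at $x$ is the sum of the monomials with $\lambda\cdot\gamma=0$. This is $W|_{V^h}$ composed with the projection $V\to V^h$. So a $G_h$-equivariant sheaf on $Y_h$ induces a sheaf on the zero locus of the residue in $x^*E$. Taking the external product over the heavy markings gives a datum, and hence a class $\Lambda$.

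Inserting a monomial $p^\lambda q^c$ at a light marking $y$ means multiplying by $y^*(E^\lambda\otimes\omega^c)$.

Put $E_j^\circ=E_j(-\sum_{i:\gamma_{ij}=0}x_i)$. By Lemma 2.2(c), inserting $\mathcal O_0$ at all heavy markings gives the class of $(E^\circ,\Sigma=\emptyset)$. In the concave case this is $\lambda_{-1}\big((R^1\pi_*E^\circ)^\vee\big)$.

### 3.3. Correlators

Let $\sigma\in S_{m'}\times S_n$ act on $M^d_{g,m+m'|n}$, fixing the first $m$ heavy markings. Choose an insertion for each cycle of $\sigma$ and place it at every marking of that cycle. Let $T_\sigma$ be the trace of $\sigma$ on the Euler characteristic of the resulting class.

This number is additive in the insertion of each cycle. Indeed, an extension filters the external power, and $\sigma$ permutes the mixed summands of the graded pieces without fixing any.

Following [Gi], extend $T_\sigma$ to coefficients in $R$: a scalar $\nu$ in a cycle of length $k$ contributes $\Psi^k\nu$. Define
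$$\langle\!\langle\alpha_1,\dots,\alpha_m\rangle\!\rangle^d_g(\mathbf u,\mathbf t)=\sum_{m',n\ge0}\frac1{m'!\,n!}\sum_{\sigma\in S_{m'}\times S_n}T_\sigma(\alpha_1,\dots,\alpha_m;\mathbf u,\dots,\mathbf u;\mathbf t,\dots,\mathbf t).$$
Here $t_b$ is inserted at light markings with label $b$. For $d=0$ this is the FJRW series $\langle\!\langle\cdots\rangle\!\rangle_g(\mathbf u)$.

Consider smooth genus-zero curves with two heavy markings. The sectors must be $h^{-1}$ and $h$ for some $h$. The torsor at the second marking identifies their stack with $BG_h$. Let $(\alpha,f)\in\mathbb Q[q^{\pm1}]$ be the $G$-invariant part of $\Lambda(\alpha,f)\in K(BG_h)_{\mathbb Q}$, summed over $h$. For representations $\rho,\rho'$ supported at the origin, this is the usual pairing:
$$(\rho q^a,\rho'q^{a'})=q^{a'-a}\dim\big(\rho\otimes\rho'\otimes\lambda_{-1}((V^h)^\vee)\big)^G.$$
The pairing is $\mathbb Q[q^{\pm1}]$-linear in $f$, so it extends to $f\in\mathcal K$. Put
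$$\Omega(\alpha,f)=(\operatorname{Res}_{q=0}+\operatorname{Res}_{q=\infty})\,(\alpha,f)\,\frac{dq}q.$$

We write $f=J(\mathbf u)$ when
$$[f]_+=(1-q)\phi_w+\mathbf u\quad\text{and}\quad\Omega(\alpha,f)=\langle\!\langle\alpha\rangle\!\rangle_0(\mathbf u)\ \text{ for all }\alpha\in\mathcal K_+.$$
This is the usual definition of the $J$-function, stated without dual bases. It determines $f$ modulo the radical of the pairing.

## 4. The geometry of a wall

Fix $d\ge1$. Define the smooth Artin stack $\mathfrak M_{g,m|n}$ like $M^d_{g,m|n}$, but with "at least $d$" in condition 2. For fixed labels it is of finite type. We call $\mathfrak M_{0,1|d}$ *exceptional*, and exclude it in Lemmas 4.1 and 4.2.

A *$d$-point* is a point carrying $d$ light markings. A *$d$-tail* is a rational component whose only special point is a node and which carries exactly $d$ light markings. Inside $\mathfrak M=\mathfrak M_{g,m|n}$, the curves without $d$-points form $M^{d-1}$, and the curves without $d$-tails form $M^d$.

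Fix the labels, and fix disjoint $d$-element sets $B_1,\dots,B_k$ of light markings, called *blocks*. Consider three smooth closed substacks of $\mathfrak M$:

- $\Delta$, where each $B_i$ lies at a single point $y_i$;
- $D$, where each $B_i$ lies on a $d$-tail;
- $Z=\Delta\cap D$.

Let $\mathcal N_i$ be the line bundle of the reduced divisor where $B_i$ lies on a $d$-tail. Let $P$ be the standard $(d-1)$-dimensional representation of $S_d$, and let $q_i$ be the cotangent line at $y_i$. Differences of local coordinates show that the conormal bundle of $\Delta$ is $\bigoplus_iq_iP$. Hence
$$N^\vee_{Z/\mathfrak M}=\bigoplus_i\big(q_iP\oplus\mathcal N_i^{-1}\big).\tag{6}$$

Put $\beta_i=w+\sum_{v\in B_i}b_v$. Over $\Delta$ and near $y_i$, relation (4) has the same form as at a heavy marking with label $\beta_i$. So (5), with $\beta_i$ in place of $\gamma$, defines a line bundle $(\xi^\lambda q^a)_{y_i}$ for each character of $G_{e(\beta_i)}$.

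Let $\mathfrak M'\subset\mathfrak M_{g,m+k|n-kd}$ be the part where the new heavy markings $x_i'$ are labelled by the fractional parts of the $\beta_i$. All the constructions below commute with renumbering the markings. They therefore descend to quotients by permutation groups.

**Lemma 4.1.**

*(a) There are isomorphisms $\Delta\cong\mathfrak M'\times[\mathbb A^1/\mathbb G_m]^k$ and $Z\cong\mathfrak M'\times B\mathbb G_m^k$, under which the $\mathcal N_i$ are the tautological line bundles.*

*(b) On $\Delta$ we have $(\xi^\lambda q^a)_{y_i}=(\xi^\lambda q^a)_{x_i'}\otimes\mathcal N_i^{\ell a}$.*

*(c) The stack $D$ is the total space of $\bigoplus_iq_i^{-1}P$ over $Z$.*

*Proof.* The constructions at different blocks are independent. We write them for one block, dropping the index $i$. Let $\gamma$ be the fractional part of $\beta$.

(a) Let $C'$ be the universal curve over $\mathfrak M'$. Let $z$ be a local equation of $x'$, and $\tau$ the coordinate on $\mathbb A^1$. Let $c:C\to C'\times\mathbb A^1$ be the stacky blow-up of $(z,\tau)$ with weights $(\ell,1)$. Its two charts are
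$$z=\tau^\ell z'\qquad\text{and}\qquad z=u^\ell,\ \tau=uu'\quad\text{modulo }\mu_\ell.$$
Over $\tau=0$ we have attached a tail $T\cong\mathbb P(\ell,1)$ at a balanced $\mu_\ell$-node, whose smoothing parameter is $\tau$. Place the block at $y=\{z'=0\}$. Then
$$c^*x'=y+\ell T,\qquad \omega_C(y)=c^*(\omega_{C'}(x')),\qquad y^*\mathcal O(T)=\mathcal N.\tag{7}$$

The construction is $\mathbb G_m$-equivariant. Ignoring spin structures for the moment, it gives a map $\mathfrak M'\times[\mathbb A^1/\mathbb G_m]\to\Delta$. We check that this is an isomorphism.

It is bijective on geometric points. The inverse contracts the tail, if present, and makes the $d$-point heavy. The result satisfies conditions 1–3 for $\mathfrak M'$, because $(g,m)\ne(0,0)$ and the stack is not exceptional.

It is bijective on automorphism groups. Indeed, $\mathbb G_m$ rotates the coarse tail with weight $\ell$, and its subgroup $\mu_\ell$ gives the ghost automorphisms of the node.

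It is bijective on first-order deformations. On both sides these are the deformations of the marked curve $C'$, together with the smoothing of the node if there is a tail. Both stacks are smooth, so the map is representable, étale and an isomorphism.

Now let $E'$ be a spin structure on $C'$. By (7), the formula
$$E_j=c^*E_j'\big(\ell\gamma_jT+(\gamma_j-\beta_j)y\big)\tag{8}$$
defines a spin structure on $C$. Conversely, given $E$, undo the twist in (8). By (4) the resulting line bundles have degree zero on $T$. They are trivial there, since $\operatorname{Pic}T=\mathbb Z$. As $Rc_*\mathcal O=\mathcal O$ after any base change, they descend uniquely to $C'$, together with the isomorphisms (4). This proves (a).

(b) By (7) and (8), we have $L_y=L_{x'}\otimes\mathcal N^\ell$ and
$$y^*E_j=x'^*E'_j\otimes\mathcal N^{\ell\gamma_j}\otimes L_y^{\beta_j-\gamma_j}.$$
Substitute these into (5).

(c) A tail minus its node is an affine line. Take as origin the barycentre $y$ of its light markings. Their positions then form a vector in $q^{-1}P$.

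Let $z$ be a linear coordinate on this line. Consider the function equal to $(z-z(y_v))/z$ on the tail and to $1$ elsewhere. It gives a canonical isomorphism $\mathcal O(y_v)\cong\mathcal O(y)$. Moving the light markings to $y$ therefore identifies the spin structures. ∎

Define representations of $G_{e(\beta)}$ by
$$Q^+_\beta=\bigoplus_j\bigoplus_{0<a<\beta_j}\xi_jq^a,\qquad Q^-_\beta=\bigoplus_j\bigoplus_{\beta_j\le a<0}\xi_jq^a.$$
Thus $\Gamma_\beta=\lambda_{-1}(Q_\beta^{+\vee})/\lambda_{-1}(Q_\beta^{-\vee})$.

**Lemma 4.2.** *Let $\Lambda$ be the virtual class on $\mathfrak M$ with any heavy insertions. Let $\Lambda'$ be the class on $\mathfrak M'$ with the same insertions and with $\mathcal O_{U_{\beta_i}}$ at $x_i'$. Then on $\Delta$, equivariantly for permutations,*
$$\Lambda\cdot\lambda_{-1}\Big(\bigoplus_i(Q^-_{\beta_i})^\vee_{y_i}\Big)=\Lambda'\cdot\lambda_{-1}\Big(\bigoplus_i(Q^+_{\beta_i})_{y_i}^\vee\Big).$$

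*Proof.* We make each modification at all blocks simultaneously, and again drop the index $i$. Define $\bar\beta\in[0,1]^N$ by
$$\bar\beta_j=\begin{cases}\gamma_j&\beta_j\notin\mathbb Z,\\ 1&\beta_j\in\mathbb Z_{>0},\\ 0&\beta_j\in\mathbb Z_{\le0}.\end{cases}$$
Let $X^\lambda$ be a monomial of $W$. It involves a variable with $\beta_j>0$, and then $\bar\beta_j>0$. So the integer $\lambda\cdot\bar\beta$ is at least $1$. Hence $W$ maps
$$\bar E=\bigoplus_jE_j\big((\beta_j-\bar\beta_j)y\big)$$
to $\omega(\Sigma)$, with no pole at $y$.

For an integer $i$, the fibre of $E_j(-iy)$ at $y$ is $\xi_jq^{\beta_j+i}$. Filter by order of vanishing at $y$. Then $E/(E\cap\bar E)$ has associated graded $Q^-_\beta$, and $\bar E/(E\cap\bar E)$ has associated graded $Q^+_\beta$. Two applications of Lemma 2.2(b) give
$$\Lambda(E)\,\lambda_{-1}(Q^{-\vee}_\beta)=\Lambda(E\cap\bar E)=\Lambda(\bar E)\,\lambda_{-1}(Q^{+\vee}_\beta).$$

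It remains to show that $\Lambda(\bar E)=\Lambda'$. Put $\bar E_j'=E_j'((\gamma_j-\bar\beta_j)x')$. By Lemma 2.2(c), $\Lambda'=\Lambda(\bar E')$, where $x'$ is now omitted from $\Sigma$. By (7) and (8),
$$\bar E_j=c^*\bar E_j'(\ell\bar\beta_jT),\qquad\omega_C=c^*\omega_{C'}(\ell T).$$
For $1\le i\le\ell$, the restriction of $\mathcal O(iT)$ to a tail is $\mathcal O_{\mathbb P(\ell,1)}(-i)$, which has no cohomology. Therefore $Rc_*\mathcal O(iT)=\mathcal O$ for $0\le i\le\ell$, and so $Rc_*\bar E=\bar E'$.

The maps $c^*\bar E'\to\bar E$ and $c^*\omega_{C'}\to\omega_C$ are compatible with $W$ and the traces over the dense open set $\tau\ne0$. They are therefore compatible everywhere. Lemma 2.2(d) finishes the proof. ∎

We next recall the localization formula. Let $Z$ be any base stack with a central action of $\mathbb G_m$ by automorphisms of its objects, so that its sheaves are graded by weight. For $\star=0$, complete $K(Z)$ by allowing series with weights bounded below. For $\star=\infty$, allow series with weights bounded above.

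Let $U$ be a vector bundle with no part of weight zero. Write $U=U'\oplus U''$, where $U'$ is the positive part if $\star=0$ and the negative part if $\star=\infty$. Define the super bundle
$$\mathsf S_\star(U)=\operatorname{Sym}(U'\oplus U''^\vee)\otimes\det(U''^\vee)[\operatorname{rk}U''].$$
It represents $\lambda_{-1}(U)^{-1}$ in the completion. It takes direct sums to tensor products, compatibly with permutations of the summands.

**Lemma 4.3** (cf. [TW, HL]). *Let $S\subset\mathfrak X$ be a smooth closed substack which is a vector bundle over such a $Z$. Assume that perfect complexes on $Z$ have finite-dimensional cohomology. Assume that $N_{S/\mathfrak X}|_Z$ and $N^\vee_{Z/S}$ have only positive weights (case $\star=0$) or only negative weights (case $\star=\infty$). Then for every perfect $F$, the local cohomology $R\Gamma_S(\mathfrak X,F)$ is finite-dimensional, with Euler characteristic*
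$$\chi\big(Z,\ F|_Z\otimes\mathsf S_\star(N^\vee_{Z/\mathfrak X})\big).$$

*Proof.* Write $N_S=N_{S/\mathfrak X}$. We have $R\Gamma_S(\mathfrak X,F)=\operatorname{colim}_iR\operatorname{Hom}(\mathcal O/\mathcal I_S^i,F)$. The successive cones are
$$R\Gamma(S,F\otimes\operatorname{Sym}^iN_S\otimes\det N_S)[-\operatorname{rk}N_S].$$
Push forward along the affine map $S\to Z$, and filter by the powers $\mathcal I_Z^j$ of the ideal of the zero section.

Only the weight-zero part has cohomology on $Z$. By the sign assumption, the direct image of $F\otimes\operatorname{Sym}^iN_S\otimes\det N_S\otimes\mathcal I_Z^j$ has no weight-zero part once $i+j$ is large. So only finitely many of the graded pieces
$$\big(F\otimes\operatorname{Sym}^iN_S\otimes\det N_S\big)|_Z\otimes\operatorname{Sym}^jN^\vee_{Z/S}\,[-\operatorname{rk}N_S]$$
contribute. Summing their Euler characteristics gives the formula. ∎

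## 5. Proofs of Theorems A and B

Write $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_m)$. Theorem A follows by induction on $d$ from the formula for one wall:
$$\langle\!\langle\boldsymbol\alpha\rangle\!\rangle_g^d(\mathbf u,\mathbf t)=\langle\!\langle\boldsymbol\alpha\rangle\!\rangle_g^{d-1}(\mathbf u+[I_d]_+,\mathbf t)-\delta_{g,0}\delta_{m,1}\,\Omega(\alpha_1,I_d).\tag{9}$$

**Step 1: reduction to sheaves.** By linearity and continuity, assume that the $\alpha_i$ are sheaves. Assume also that $\mathbf u$ and $\mathbf t$ are finite combinations of sheaves and monomials, with coefficients $\nu_i\in\mathfrak m$.

Both sides of (9) are universal power series over $\mathbb Q$ in the $\Psi^k\nu_i$. Power sums in sufficiently many variables are algebraically independent. So it suffices to treat the case where each $\nu_i$ is a sum of its own variables $z$, with $\Psi^kz=z^k$.

We may therefore assume that $\mathbf u$ is the class of a super sheaf $\mathcal U$, and that each $t_b$ is the class of a super representation $\mathcal T_b$. Both are graded by nonconstant monomials in the variables $z$. The $(m',n)$-term of the correlator is then
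$$\chi\big([M^d_{g,m+m'|n}/H],F\big),\qquad H=S_{m'}\times S_n.$$
Here $F$ is the class with insertions $\boldsymbol\alpha$, $\mathcal U^{\boxtimes m'}$ and $\mathcal T_b$. The same construction defines $F$ on $[\mathfrak M/H]$, where $\mathfrak M=\mathfrak M_{g,m+m'|n}$. Only finitely many components contribute to each monomial in $z$.

**Step 2: two stratifications.** Suppose $\mathfrak M$ is not exceptional. For $\star=\infty$, stratify $[\mathfrak M/H]$ by the number $k$ of $d$-points. For $\star=0$, stratify it by the number $k$ of $d$-tails. In both cases the locus where this number is at least $k$ is closed.

Put $H_k=S_{m'}\times S_{n-kd}\times(S_d\wr S_k)$, and
$$M'_\infty=M^{d-1}_{g,m+m'+k|n-kd},\qquad M'_0=M^{d}_{g,m+m'+k|n-kd}.$$
Let $Z_{k,\star}$ be the part of $Z$ lying over $M'_\star$, with all labels allowed.

The $k$-th stratum is an open part of $[\Delta/H_k]$ for $\star=\infty$, and of $[D/H_k]$ for $\star=0$. By Lemma 4.1, it is a vector bundle over $[Z_{k,\star}/H_k]$.

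The diagonal $\mathbb G_m\subset\mathbb G_m^k$ is central. It has weight $1$ on $\mathcal N_i$ and weight $\ell a$ on $(\xi^\lambda q^a)_{y_i}$. The two bundles in Lemma 4.3 are as follows.

| | $N_{S/\mathfrak X}$ | $N^\vee_{Z/S}$ | weights |
|---|---|---|---|
| $\star=\infty$ | $\bigoplus q_i^{-1}P$ | $\bigoplus\mathcal N_i^{-1}$ | negative |
| $\star=0$ | $\bigoplus\mathcal N_i$ | $\bigoplus q_iP$ | positive |

The stack $M'_\star$ is proper for fixed labels, so the lemma applies. Removing the strata in order of decreasing $k$ gives, for either value of $\star$,
$$\chi([\mathfrak M/H],F)=\sum_{k\ge0}\chi\big([Z_{k,\star}/H_k],\,F\otimes\mathsf S_\star(N^\vee_{Z/\mathfrak M})\big).\tag{10}$$

**Step 3: the terms of (10).** The bundles $Q^-_{\beta_i}$ have no part of weight zero, so we can solve Lemma 4.2 for $\Lambda$ in either completion. By (6), the integrand of (10) is then $\Lambda'$, times the light insertions outside the blocks, times one factor for each block:
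$$\Big(\bigotimes_{v\in B_i}\mathcal T_{b_v}\otimes{\textstyle\bigwedge^\bullet}Q_{\beta_i}^{+\vee}\otimes\mathsf S_\star\big(Q_{\beta_i}^{-\vee}\oplus qP\big)\Big)_{y_i}\otimes\mathsf S_\star(\mathcal N_i^{-1}).\tag{11}$$
The group $S_k$ permutes these factors with Koszul signs.

Push forward to $[M'_\star/(S_{m'}\times S_k\times S_{n-kd})]$. For each block separately, this means summing over its labels and taking the invariants of $S_d\times\mathbb G_m$.

First take $S_d$-invariants. A labelling with multiplicities $(n_b)$ has stabilizer $\prod_bS_{n_b}$. An element of this stabilizer acts trivially on $Q^\pm_\beta$ and on $\mathcal N$. Its trace on $\bigotimes\mathcal T_{b_v}\otimes\mathsf S_\star(qP)$ is the expansion at $\star$ of
$$(1-q)\prod_{\text{cycles }o}\frac{\Psi^{|o|}\big(t_{b(o)}(\xi q^\beta,q)\big)}{1-q^{|o|}}.$$
Average over the stabilizer, sum over $(n_b)$, and compare with (2). The bracket in (11), together with the insertion $\mathcal O_{U_\beta}$ in $\Lambda'$, becomes a $q$-graded super sheaf of class $I_d|_\star$.

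Next take $\mathbb G_m$-invariants. By Lemma 4.1(b), the part of $q$-degree $a$ is the same insertion at $x_i'$, multiplied by $\mathcal N_i^{\ell a}$. Also
$$\mathsf S_\infty(\mathcal N^{-1})=\bigoplus_{j\ge0}\mathcal N^{-j},\qquad\mathsf S_0(\mathcal N^{-1})=\bigoplus_{j\ge1}\mathcal N^{j}[1].$$
So the invariants form a coherent super sheaf $\mathcal V_\star$ inserted at $x_i'$. Its class is
$$\mathbf v_\infty=(I_d|_\infty)_{\ge0}\qquad\text{or}\qquad\mathbf v_0=-(I_d|_0)_{<0}.$$
By (1), we have $\mathbf v_\infty-\mathbf v_0=[I_d]_+$.

The $k$-th term of (10) is therefore the $S_{m'}\times S_k\times S_{n-kd}$-invariant Euler characteristic on $M'_\star$, with heavy insertions $\boldsymbol\alpha$, $\mathcal U^{\boxtimes m'}$ and $\mathcal V_\star^{\boxtimes k}$.

**Step 4: summation.** Sum (10) over all non-exceptional $(m',n)$, and use
$$(\mathcal U\oplus\mathcal V)^{\boxtimes r}=\bigoplus_{m'+k=r}\operatorname{Ind}_{S_{m'}\times S_k}^{S_r}\big(\mathcal U^{\boxtimes m'}\boxtimes\mathcal V^{\boxtimes k}\big).$$
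Comparing $\star=0$ with $\star=\infty$ gives
$$\langle\!\langle\boldsymbol\alpha\rangle\!\rangle^d_g(\mathbf u+\mathbf v_0,\mathbf t)=\langle\!\langle\boldsymbol\alpha\rangle\!\rangle^{d-1}_g(\mathbf u+\mathbf v_\infty,\mathbf t)-\delta_{g,0}\delta_{m,1}\,\chi\big([M^{d-1}_{0,1|d}/S_d],F\big).\tag{12}$$
To see the last term, note that omitting the exceptional stack omits the terms of types $(0,1|d)$ and $(0,2|0)$ from both series. Among the corresponding stacks, only $M^{d-1}_{0,1|d}$ can be nonempty.

The input $\mathbf u-\mathbf v_0$ is again the class of a super sheaf, so we may substitute it for $\mathbf u$. To prove (9), it remains to compute the last term of (12).

**Step 5: the exceptional stack.** All curves in $\mathfrak M=\mathfrak M_{0,1|d}$ are smooth. Let $Z$ be the locus where the light markings coincide at a point $y$. Its complement is $M^{d-1}_{0,1|d}$.

Twisting $E_j$ by $(\beta_j-\gamma_j)y$ identifies each component of $Z$ with a two-pointed stack $BG_h$ of §3.3. The barycentre argument of Lemma 4.1(c) shows that $\mathfrak M$ is the total space of $q^{-1}P$ over $Z$.

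Apply Lemma 4.3 once with $S=\mathfrak M$ and $\star=0$, and once with $S=Z$ and $\star=\infty$. Subtracting gives
$$\chi\big([M^{d-1}_{0,1|d}/S_d],F\big)=\chi\big([Z/S_d],F\otimes\mathsf S_0(qP)\big)-\chi\big([Z/S_d],F\otimes\mathsf S_\infty(qP)\big).$$
The proof of Lemma 4.2 applies on $Z$, with no contraction needed. By the $S_d$-computation of Step 3, the two terms are the constant terms of $(\alpha_1,I_d)$ expanded at $0$ and at $\infty$. Their difference is $\Omega(\alpha_1,I_d)$. This proves (9), and hence Theorem A. ∎

**Proof of Theorem B.** Take $(g,m)=(0,1)$ and $\mathbf u=0$ in Theorem A. By condition 2, $M^d_{0,1|n}$ is empty for $n\le d$. So the left side lies in $\mathfrak m^{d+1}$. Let $d\to\infty$. Since $I_0$ is a Laurent polynomial, $\Omega(\alpha,I_0)=0$, and the first assertion follows.

For the second, let $U\subset Y_h$ be a coordinate subspace. Choose $\beta\in[0,1]^N$ with $e(\beta)=h$ and with $\beta_j=0$ exactly for the axes in $U$. Since $W|_U=0$, the number $\lambda\cdot\beta$ is a positive integer for every monomial $X^\lambda$ of $W$. Hence $\beta-w\in\mathsf A_+$. Moreover $U_\beta=U$ and $\Gamma_\beta=1$.

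Every character of $G_h$ is a monomial in $(\xi q^\beta,q)$. So there is a linear map $\mathbf v\mapsto\mathbf t(\mathbf v)$ on $\mathcal K_+^{\rm lin}$ with $I_1(\mathbf t(\mathbf v))=\mathbf v$. We must solve
$$\mathbf v=\mathbf u-\sum_{n\ge2}[I_n(\mathbf t(\mathbf v))]_+.$$
The right side lies in $\mathfrak m\mathcal K_+^{\rm lin}$, by (1) and (2). Modulo $\mathfrak m^{k+1}$ it depends only on $\mathbf v$ modulo $\mathfrak m^k$. Iteration therefore converges to a solution. ∎

**Example.** Let $W=X_1^kX_2+X_2^r$ with $k,r\ge2$, and let $G$ be its maximal group. Then $w=(\frac{r-1}{kr},\frac1r)$, and $b=(-\frac1{kr},\frac1r)$ lies in $\mathsf A_+$.

The term of (2) with $\beta=w+(r-1)b=(0,1)$ involves the broad class $[\mathcal O_{X_2=0}]$. For $\beta=w+rb$, put $\eta=\xi_1q^{-1/(kr)}$. Since $\xi_1^k\xi_2=1$,
$$\Gamma_\beta=\frac{1-\eta^k}{1-\eta^{-1}}=-(\eta+\eta^2+\dots+\eta^k).$$
At $\eta=1$ this is $-k$, the familiar non-concave structure constant of a chain polynomial.

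## 6. Levels and Cazaux's theory

The proof of Lemma 4.2 also gives the equivariant identity
$$[R\pi_*E^\circ]=[R\pi_*E'^\circ]+\sum_i\big(Q^-_{\beta_i}+U_{\beta_i}-Q^+_{\beta_i}\big)\qquad\text{on }\Delta.\tag{13}$$
Here $U_\beta$ is regarded as a representation. It appears because $\bar E'/E'^\circ$ equals $U_\beta$ at $x'$.

Consider two variants of the theory. In each, the pairing is defined by the two-pointed formula of §3.3, using the new class.

**Level $l\in\mathbb Z$.** Multiply $\Lambda$ by $\operatorname{Det}(R\pi_*E^\circ)^{-l}$. Here $\operatorname{Det}$ is the determinant placed in the parity of the rank, so $\operatorname{Det}(\xi_jq^a)=-\xi_jq^a$. Replace $\Gamma_\beta$ by
$$\Gamma_\beta\cdot\operatorname{Det}(Q^+_\beta-Q^-_\beta-U_\beta)^l.$$
At level $1$, the concave class becomes $\lambda_{-1}(R^1\pi_*E^\circ)$.

**The $s$-twisted theory.** Use representations of $G_h$ as heavy insertions. Replace $\Lambda$ by $\lambda_{-s}(R\pi_*E^\circ)^{-1}$, where $s$ is a formal variable with $\Psi^ks=s^k$. Let $\phi_\beta$ be the unit of the sector $e(\beta)$. Replace $\Gamma_\beta$ by
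$$\lambda_{-s}(Q^+_\beta)\big/\lambda_{-s}(Q^-_\beta\oplus U_\beta),$$
and work coefficientwise in $s$.

**Proposition 6.1.** *Theorems A and B hold for both variants. In the $s$-twisted theory, every heavy input is of the form $\mu(\mathbf t)$.*

*Proof.* Section 5 uses the virtual class only through its linearity in the insertions and through Lemma 4.2. Both $\operatorname{Det}$ and $\lambda_{-s}^{\pm1}$ take direct sums to super tensor products, compatibly with permutations. So (13) gives the factorization (11) with the stated new factor, and the proofs apply unchanged.

For the surjectivity statement, the level factor is a unit when $\beta\in[0,1]^N$. In the $s$-twisted theory, each sector has a representative $\beta\in(0,1]^N$, and for it the new factor is $1$. ∎

For $W=\sum X_j^r$, $G=\mu_r$ and $g=0$, the $s$-twisted theory is that of [Caz]. Take $t_w=z$ and all other $t_b=0$. Since $\operatorname{Sym}^n[z/(1-q)]=z^n/\prod_{k=1}^n(1-q^k)$, formula (2) becomes
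$$(1-q)\sum_{n\ge0}z^n\,\frac{\prod_{0<a<(n+1)/r}(1-s\xi q^a)^N}{\prod_{k=1}^n(1-q^k)}\,\phi_{(n+1)w}.$$
This is the $I$-function of [Caz, §5]. By Proposition 6.1, varying $\mathbf t$ gives every $\mu_r$-invariant value of his $J$-function. These are exactly the values described by his adelic characterization.

**Proof of Corollary C.** The series in the corollary is the level-one $I$-function for $t_w=z$. Since $2w_j\le1$, we have $I_1=z\phi_{2w}$. It remains to show that $[I_n]_+=0$ for $n\ge2$. Each $I_n$ is regular at $q=0$, so it suffices to show that it vanishes at infinity.

Put $\varsigma(x)=\sum_{k\ge1}\max(x-k,0)$. This function is convex, $\varsigma(0)=0$, and $\varsigma(\frac{n+1}2)\le n^2/8$. Since $2w_j\le1$, convexity gives
$$\varsigma((n+1)w_j)\le2w_j\,\varsigma\big(\tfrac{n+1}2\big)\le w_jn^2/4.$$
The degree of $I_n$ in $q$ is therefore at most
$$1-\frac{n(n+1)}2+\frac{n^2}4\sum_jw_j<1-\frac n2\le0.$$
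Hence $\mu(\mathbf t)=z\phi_{2w}$, and Proposition 6.1 gives the result. ∎
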